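\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}

\title{Mirror Symmetry for the Double Quintic Symmetroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rulings of the singular members of a general four-dimensional linear
system of quadrics in $\PP^4$ form a Calabi--Yau threefold, the double quintic
symmetroid. We prove the prediction of Hosono and Takagi that its genus zero
Gromov--Witten invariants are given by the Picard--Fuchs equation of the mirror
of the Reye congruence, expanded at its second point of maximal unipotent
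monodromy. We also prove a mirror formula for two infinite series of
determinantal Calabi--Yau manifolds, symmetric and Pfaffian. The proof uses
quasimaps to an auxiliary Fano manifold and a duality between hypergeometric
sums with different numbers of summation variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a general five-dimensional space of complex symmetric $5\times5$
matrices. The singular matrices form a quintic hypersurface in $\PP(L)$, and
each of them has rank $4$ or $3$. The corresponding quadric in $\PP^4$ carries
two families of planes in the first case and one in the second. The double
cover $Y$ of the quintic that parametrizes these families is the
\emph{double quintic symmetroid}. It is a smooth Calabi--Yau threefold with
even cohomology $\Q[H]/(H^4)$, where $H$ is the hyperplane class and
$\int_YH^3=10$, see \cite{HT1}. Let $K_d$ be its genus zero Gromov--Witten
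invariant of degree $d$.

Set $\theta=x\,d/dx$ and $\cD=\sum_{j=0}^5x^jP_j(\theta)$, where
\begin{align*}
P_0&=49\,\theta^4,\\
P_1&=-7\,(155\theta^4+286\theta^3+234\theta^2+91\theta+14),\\
P_2&=-(16105\theta^4+68044\theta^3+102261\theta^2+66094\theta+15736),\\
P_3&=8\,(2625\theta^4+8589\theta^3+9071\theta^2+3759\theta+476),\\
P_4&=-16\,(465\theta^4+1266\theta^3+1439\theta^2+806\theta+184),\\
P_5&=512\,(\theta+1)^4 .
\end{align*}
This is the Picard--Fuchs operator of the mirror of the Reye congruence
threefold \cite{HT1}. It annihilates the series
\begin{equation}\label{b}
\sum_{d\ge0}b_d\,x^d,\qquad b_d=\sum_{a=0}^d\binom da^5 .
\end{equation}
Put $q=1/(32x)$. Since $P_5(-1-s)=512s^4$, there is a unique series
\[
\varpi=q^H\bigl(1+O(q)\bigr)=\varpi_0+\varpi_1H+\varpi_2H^2+\varpi_3H^3
\]
with coefficients in $\Q[H]/(H^4)$ such that $\cD(q\varpi)=0$.

\begin{theorem}\label{main}
Let $t=\varpi_1/\varpi_0$. Then
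\[
10\,\frac{\varpi_2}{\varpi_0}\,=\,5t^2+\sum_{d\ge1}d\,K_d\,e^{dt}.
\]
\end{theorem}

Thus the Gromov--Witten invariants of $Y$ are determined at $x=\infty$ by the
equation that is attached at $x=0$ to a different threefold. Hosono and Takagi
predicted this in \cite{HT1} and tested several of the resulting curve counts
geometrically. In \cite{HT2} they proved that the two threefolds are derived
equivalent. Hori \cite{H} explained the prediction by a duality of gauge
theories with groups $O(2)$ and $SO(4)$. The analogous prediction of R{\o}dland
\cite{Ro} for the Pfaffian threefold in $\PP^6$ was proved by Tj{\o}tta
\cite{T}, who presented that threefold as the zero locus of a section of a
vector bundle on a projective bundle. For $Y$ the corresponding construction
gives only a $\PP^1$-fibration over $Y$. To our knowledge, the prediction for
$Y$ has remained open.

The geometric part of the proof works in a more general situation. Let $U=\C^4$
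carry a nondegenerate symmetric or skew-symmetric form. Let $G$ be the identity
component of its group of similitudes, and $\nu:G\to\C^*$ the multiplier.
Assume that $N\ge5$ in the symmetric case and $N\ge7$ in the skew case. For
$\varphi\in U^N$, let $\gamma(\varphi)$ be the Gram matrix. For a general space
$L$ of symmetric, respectively skew-symmetric, $N\times N$ matrices, set
\[
W_L=\{\varphi\in U^N\mid\gamma(\varphi)\in L\},\qquad
Y_L=\bigl(W_L\setminus\gamma^{-1}(0)\bigr)/G .
\]
If $L$ has codimension $2N$, then $Y_L$ is a Calabi--Yau manifold of dimension
$2N-7$, respectively $2N-11$. In the symmetric case with $N=5$ it is $Y$, see
Lemma~\ref{git}. This presentation of $Y$ is due to Hori \cite{H}.

Let $H$ be the Chern class of the line bundle on $Y_L$ defined by $\nu$. Let
$H/2\pm y_1$, $H/2\pm y_2$ be the Chern roots of the bundle defined by $U$.
Set $\Delta(u_1,u_2)=u_1^2-u_2^2$ in the symmetric case and
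$\Delta(u_1,u_2)=u_1u_2(u_1^2-u_2^2)$ in the skew case. With
$(v)_a=v(v+1)\cdots(v+a-1)$, define
\begin{gather}
w_{d,a}(y)=\biggl(\frac{(H+1)_d}{(H/2+y+1)_a\,(H/2-y+1)_{d-a}}\biggr)^{\!N},
\notag\\
X_d=\sum_{a_1,a_2=0}^d
\frac{\Delta(y_1+a_1-\frac d2,\;y_2+a_2-\frac d2)}{\Delta(y_1,y_2)}\;
w_{d,a_1}(y_1)\,w_{d,a_2}(y_2).\label{X}
\end{gather}
The sum $X_d$ is a power series in $H$, $y_1^2+y_2^2$ and $y_1^2y_2^2$, so it
defines a cohomology class of $Y_L$. The $J$-function of $Y_L$ is
\[
J(t)=e^{tH}\Bigl(1+\sum_{d\ge1}e^{dt}\,
\ev_*\frac{[\overline M_{0,1}(Y_L,d)]^{\vir}}{1-\psi}\Bigr).
\]

\begin{theorem}\label{mirror}
Let $L$ be general of codimension $2N$, and let
$I(q)=\sum_{d\ge0}(-1)^dX_d\,q^{H+d}$. Denote by $I_0$ and $I_1H$ the components
of $I$ in $H^0(Y_L)$ and $H^2(Y_L)$. Then $I=I_0\,J(I_1/I_0)$.
\end{theorem}

To deduce Theorem~\ref{main} we compare the double sum \eqref{X} with the single
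sum \eqref{b}. Each of them is a component of a solution of a first order
difference system in $d$. The two systems are exchanged by $d\mapsto-d-1$, see
Theorem~\ref{dual}, and the initial terms are matched in Lemma~\ref{initial}.

Theorem~\ref{mirror} rests on the quasimap wall-crossing formula of Zhou
\cite{Z}. That formula requires a local complete intersection. The scheme $W_L$
is not one, because $\gamma^{-1}(0)$ has excess dimension. Dropping equations
removes the excess, but dropping too many creates strictly semistable points.
There is exactly one codimension of $L$ for which neither difficulty occurs. It
gives a Fano manifold containing $Y_L$ as a linear section.

Section~2 derives Theorem~\ref{main} from Theorems~\ref{mirror} and~\ref{dual}.
Section~3 establishes the duality. Section~4 contains the quasimap computation
and the proof of Theorem~\ref{mirror}. Section~5 gives the first invariants.

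\section{Proof of Theorem \ref{main}}

Let $N=2n-1$ be odd. Define operators on polynomials in $u$ by
\[
(A_s^\pm f)(u)=(u\pm s/2)^Nf(u\mp1/2),\qquad\delta_s=A_s^++A_s^- .
\]
The operator $\delta_s$ raises the degree by $N$ and doubles the leading
coefficient. Hence $V_s=\C[u]/\delta_s\C[u]$ has the basis
$1,u,\dots,u^{N-1}$. Both $A_s^+A_{s-1}^-$ and $A_s^-A_{s-1}^+$ are
multiplication by $(u^2-s^2/4)^N$, so
\begin{equation}\label{comm}
A_s^+\delta_{s-1}=\delta_sA_{s-1}^+ .
\end{equation}
Therefore $A_s^+$ induces a map $V_{s-1}\to V_s$. The reflection $u\mapsto-u$
conjugates $A_s^+$ to $-A_s^-=A_s^+-\delta_s$, so this map preserves parity.
Define $n\times n$ matrices $T(s)$ and $M(s)$ by
\[
A_s^+u^{2i}=\sum_{j=0}^{n-1}T_{ij}(s)\,u^{2j}\quad\text{in }V_s,\qquad
M(s)=s^{-N}T(s).
\]
The entries of $T$ lie in $\Q[s]$. For $0<k<n$ consider the system
\begin{equation}\tag{$S_k$}
\Psi(s-1)=\Lambda^kM(s)\,\Psi(s),\qquad\Psi(s)\in\Lambda^k\C^n .
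\end{equation}
The \emph{first component} of $\Psi$ is the one indexed by $\{0,\dots,k-1\}$.
Let $e$ be the row vector that extracts it.

Let $\sigma$ be the shift, $(\sigma f)(s)=f(s-1)$. We say that an operator
$R=\sum_{j=0}^mp_j(s)\sigma^j$ with $p_j\in\Q(s)$ \emph{belongs to} $S_k$ if
\begin{equation}\label{belong}
\sum_{j=0}^mp_j(s)\;e\,\Lambda^kM(s-j+1)\cdots\Lambda^kM(s)=0 .
\end{equation}
Equivalently, $R$ annihilates the first component of every solution of $S_k$ on
a general coset $s_0+\Z$. Set
\[
\kappa=(-1)^{n(n-1)/2}\,2^{-N},\qquad
R^\vee=\sum_{j=0}^m\kappa^jp_j(m-1-s)\,\sigma^{m-j}.
\]

\begin{theorem}\label{dual}
Let $k+k'=n$. If $R$ belongs to $S_{k'}$, then $R^\vee$ belongs to $S_k$.
\end{theorem}

The proof is given in Section~3. To produce solutions, introduce the vector
$m(d;y)$ with components
\[
m_j(d;y)=\sum_{a=0}^d(y+a-d/2)^{2j}\,w_{d,a}(y),\qquad j=0,\dots,n-1 .
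\]
It is even in $y$.

\begin{lemma}\label{sums}
Let $H,y$ be elements of a commutative $\Q$-algebra such that
$(H/2\pm y)^N=0$. Then $m(d-1;y)=M(H+d)\,m(d;y)$ for $d\ge1$.
\end{lemma}

\begin{proof}
Put $s=H+d$ and $\langle f\rangle_d=\sum_af(y+a-d/2)\,w_{d,a}(y)$. At the point
$u=y+a-d/2$ we have $s/2+u=H/2+y+a$ and $s/2-u=H/2-y+d-a$. So the term $a=0$ of
$\langle A_s^+f\rangle_d$ and the term $a=d$ of $\langle A_s^-f\rangle_d$
vanish. The other terms give
$\langle A_s^\pm f\rangle_d=\pm s^N\langle f\rangle_{d-1}$. In particular
$\langle\delta_sf\rangle_d=0$, and the lemma follows.
\end{proof}

For the rest of this section the form is symmetric and $N=5$. Thus $n=3$ and
$\kappa=-1/32$.

\begin{lemma}\label{Psi}
We have $y_1^2+y_2^2=-H^2/2$ in $H^4(Y,\Q)$. There are vectors $\Psi_d$,
$d\ge0$, with entries in $\Q[H]/(H^4)$ and first components $X_d$, such that
\[
\Psi_0=(1,-H^2/2,\,0),\qquad
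\Psi_{d-1}=\Lambda^2M(H+d)\,\Psi_d\quad\text{for }d\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\pi:\mathit{Fl}\to Y$ be the $G/B$-bundle, where $B$ is a Borel subgroup
with positive roots $y_1\pm y_2$. The Weyl group has order $4$. It acts on
$H^*(\mathit{Fl},\Q)$ and permutes the four classes $H/2\pm y_i$ transitively.
The push-forward $\pi_*f$ is the sum of the Weyl translates of
$f/(y_1^2-y_2^2)$.

Let $\ell\subset U$ be the isotropic line fixed by $B$. The vectors
$\varphi_1,\dots,\varphi_5$ give five sections of the line bundle defined by
$U/\ell^\perp$. They have no common zero, since the form has rank $2$ on
$\ell^\perp$ while $\gamma(\varphi)$ has rank at least $3$. Hence
$(H/2\pm y_i)^5=0$ on $\mathit{Fl}$. It follows that
\[
0=\pi_*(H/2+y_1)^5=\tfrac52H^3+5H(y_1^2+y_2^2),
\]
which proves the first statement. Now set
$\Psi_d=\frac14\pi_*\bigl(m(d;y_2)\wedge m(d;y_1)\bigr)$ and apply
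Lemma~\ref{sums} in $H^*(\mathit{Fl},\Q)$. The first component is $X_d$, and
$\Psi_0=(1,\,y_1^2+y_2^2,\,y_1^2y_2^2)$.
\end{proof}

The sequence $b_d$ is annihilated by $\cR=\sum_{j=0}^5P_j(s-j)\sigma^j$. By
Perlstadt's recurrence \cite{P}, for $d\ge3$ it is also annihilated by
\[
\cP=s^4\chi(s-1)+l_1(s)\,\sigma+l_2(s)\,\sigma^2+32(s-2)^4\chi(s)\,\sigma^3 .
\]
Here $\chi(s)=55s^2-77s+28$, and $l_1=-1155s^6+\cdots$, $l_2=-19415s^6+\cdots$
are polynomials of degree $6$ with integer coefficients. Note that $\chi$ has no
real roots.

\begin{lemma}\label{rec}
The operator $\cP$ belongs to $S_1$. Moreover,
\begin{equation}\label{factor}
\cR^\vee=(r_0+r_1\sigma+r_2\sigma^2)\,\cP^\vee,
\end{equation}
where $r_0,r_1,r_2\in\Q(s)$ have no integer poles and $r_0$ has no integer
zeros.
\end{lemma}

\begin{proof}
We first show that no nonzero operator in $\Q(s)[\sigma]$ of order less than
$3$ annihilates $b_d$ for all large $d$. An annihilator of minimal order is a
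right factor of $\cP$. Leading terms at $s=\infty$ are multiplicative, so its
characteristic polynomial has degree equal to its order and divides
\[
\lambda^3-21\lambda^2-353\lambda+32=(\lambda-32)(\lambda^2+11\lambda-1)
\]
over $\Q$. If the order is $2$, this polynomial is $\lambda^2+11\lambda-1$.
Then $b_d=O(12^d)$, which contradicts $b_d\ge32^d/(d+1)^5$.

If the order is $1$, then $g(d)b_d=f(d)b_{d-1}$ for large $d$, with coprime
$f,g\in\Z[s]$. For an odd prime $p$, Lucas' theorem gives
\[
b_{p-1}\equiv1,\qquad b_p\equiv2,\qquad b_{2p-1}\equiv2,\qquad
b_{2p}\equiv34\pmod p .
\]
Taking $p$ large we get $f(0)=2g(0)=17g(0)$. Thus $f(0)=g(0)=0$, a
contradiction.

By Lemma~\ref{sums} with $H=y=0$, the sequence $b_d$ is the first component of
a solution $m(d)$ of $S_1$ on the nonnegative integers. By what we have shown,
the rows $e$, $eM(s)$, $eM(s-1)M(s)$ form a basis of $\Q(s)^3$, and no nonzero
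combination of them annihilates $m(d)$ for all large $d$. The left hand side of
\eqref{belong} for $\cP$ does annihilate these vectors. Hence it is zero.

Division with remainder shows that $\cR$ is a left multiple of $\cP$. Up to a
power of $\sigma$ on the left, the map $R\mapsto R^\vee$ is the ring
automorphism $s\mapsto-s-1$, $\sigma\mapsto\kappa\sigma^{-1}$ of
$\Q(s)[\sigma^{\pm1}]$. This gives \eqref{factor}. The operators
\begin{align*}
\cP^\vee&=32\kappa^3s^4\chi(2-s)+\dots+(s-2)^4\chi(1-s)\,\sigma^3,\\
\cR^\vee&=512\kappa^5s^4+\kappa^4P_4(-s)\,\sigma+\dots+49(s-4)^4\sigma^5
\end{align*}
have polynomial coefficients. The extreme terms give
$r_0=16\kappa^2/\chi(2-s)$ and $r_2=49/\chi(3-s)$. The coefficient of $\sigma$
shows that the only possible integer pole of $r_1$ is $s=1$. The coefficient of
$\sigma^4$ shows that the only possible one is $s=3$. So there is none.
\end{proof}

Set $X_d=0$ for $d<0$. For an operator $R=\sum p_j\sigma^j$ without integer
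poles, write $(RX)_d=\sum_jp_j(H+d)X_{d-j}$.

\begin{lemma}\label{initial}
We have $(\cP^\vee X)_d=0$ for $d\le2$.
\end{lemma}

\begin{proof}
For $d\le0$ this follows from $H^4=0$.

Let $d=1$. Put $h=1+H/2$ and $\rho=2(1+H)^5/(h^2-y^2)^5$. Then
\begin{align*}
m_0(1;y)&=\rho\,(h^5+10h^3y^2+5hy^4),\\
m_1(1;y)-\tfrac14m_0(1;y)
&=\rho\,\bigl(h^4(h-5)y^2+10h^2(h-1)y^4+(5h-1)y^6\bigr).
\end{align*}
Omitting terms of degree at least $4$ in $y_1,y_2$, we obtain
\[
X_1=4(1+H)^{10}h^{-11}\Bigl(h-5+\frac{15h-35}{h^2}\,(y_1^2+y_2^2)\Bigr).
\]
By Lemma~\ref{Psi},
\begin{align*}
-(1+H)^4X_1&=\bigl(1+\tfrac{17}2H+\tfrac{61}2H^2+\tfrac{235}4H^3\bigr)
\bigl(16-2H-40H^2+55H^3\bigr)\\
&=16+134H+431H^2+594H^3=-\tfrac1{16}P_4(-1-H).
\end{align*}
This says that $(\cR^\vee X)_1=0$. By \eqref{factor} we have
$(\cR^\vee X)_1=r_0(H+1)(\cP^\vee X)_1$, and $r_0(H+1)$ is invertible.

Let $d=2$. Put $v=s/2$. In $V_s$ we have $A_s^+1=f$, where
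$f=v^5+10v^3u^2+5vu^4$. The even part of $A_s^+u$ vanishes in $V_s$, so
$u^6=f/2-10v^2u^4-5v^4u^2$ there. Taking the even part of $A_s^+(u^2+u)$ gives
\[
A_s^+u^2=(u^2-\tfrac14)f=(\tfrac52v-\tfrac14)f-24v^5u^2-40v^3u^4 .
\]
Consequently,
\begin{equation}\label{row}
s^4\,e\,\Lambda^2M(s)=-\tfrac18\,(3v^4,\;5v^2,\;35).
\end{equation}
By Theorem~\ref{dual} and Lemma~\ref{rec}, the operator $\cP^\vee$ satisfies
\eqref{belong} with $k=2$. Its last coefficient is divisible by $(s-2)^4$, so
by \eqref{row} every term of that identity is regular at $s=2$. Put $s=H+2$ and
apply the identity to $\Psi_2$. The first three terms give $(\cP^\vee X)_2$.
The last term is a multiple of $(\frac3{16}H^4,\frac54H^2,35)\cdot\Psi_0$,
which is zero.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}.}
Since $\cP^\vee$ belongs to $S_2$, Lemma~\ref{Psi} gives $(\cP^\vee X)_d=0$ for
$d\ge3$. Lemma~\ref{initial} covers the other values of $d$. By
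\eqref{factor}, $(\cR^\vee X)_d=0$ for all $d$. Now
\[
x^{-1}I=32^{-H}\sum_d\kappa^dX_d\,x^{-H-d-1},
\]
and therefore
\[
\cD(x^{-1}I)=32^{-H}\sum_d\kappa^{d-5}(\cR^\vee X)_d\,x^{4-H-d}=0 .
\]
Since $X_0=1$, we conclude that $I=\varpi$. By Theorem~\ref{mirror} and the
divisor and dilaton equations,
\[
\frac\varpi{\varpi_0}=J(t)
=e^{tH}\Bigl(1+\frac1{10}\sum_{d\ge1}K_d\,e^{dt}\,(dH^2-2H^3)\Bigr).
\]
The coefficient of $H^2$ gives the theorem. \qed

\section{Duality for the difference systems}

In this section $N=2n-1$ is any odd number. The duality comes from Jacobi's
identity for complementary minors. That mechanism is known from transformations
of hypergeometric integrals, see for example \cite{Ra}.

\subsection{The determinant and the pairing}

\begin{lemma}\label{det}
We have $\det M(s)=\kappa$.
\end{lemma}

\begin{proof}
For $s\ne0$ the polynomials $(u\pm s/2)^N$ are coprime. Hence
$A_s^+\C[u]+\delta_s\C[u]=\C[u]$, and $T(s)$ is invertible. So $\det T(s)$ is a
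monomial.

Give $u$ and $s$ degree $1$. Then $\deg T_{ij}\le N+2i-2j$, and the terms of
this degree are obtained by ignoring the shifts by $1/2$. They form the matrix
of multiplication by $(u+s/2)^N$ on the even part of
$\C[u]/\bigl((u+s/2)^N+(u-s/2)^N\bigr)$. The roots of the last polynomial are
$u=\frac12\sqrt{-1}\,s\tan(\pi j/N)$ with $|j|<n$. Thus the coefficient of
$s^{Nn}$ in $\det T(s)$ is
\[
\prod_{j=0}^{n-1}(-1)^j\bigl(2\cos(\pi j/N)\bigr)^{-N}=\kappa .\qedhere
\]
\end{proof}

\begin{lemma}\label{pair}
There is a polynomial matrix $\Gamma(s)$ with $\Gamma_{ij}=0$ for $i+j<n-1$ and
$\Gamma_{ij}=1/2$ for $i+j=n-1$, such that
\[
M(s)\,\Gamma(s)=\Gamma(s-1)\,M(-s)^t .
\]
\end{lemma}

\begin{proof}
The operator $\delta_s$ is invertible on $\C((u^{-1}))$. Denote by $[f]$ the
coefficient of $u^{-1}$ in $f$. It is invariant under translations of $u$. So
for the bilinear form $[fg]$ the adjoint of $A_s^\pm$ is $A_{-s-1}^\mp$, and the
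adjoint of $\delta_s$ is $\delta_{-s-1}$. For polynomials $f,g$ set
\[
(f,g)_s=[\,g\;\delta_s^{-1}f\,].
\]
This vanishes if $f\in\delta_s\C[u]$ or $g\in\delta_{-s-1}\C[u]$, so it pairs
$V_s$ with $V_{-s-1}$. By \eqref{comm},
\[
(A_s^+f,g)_s=[\,g\;A_{s-1}^+\delta_{s-1}^{-1}f\,]
=(f,A_{-s}^-g)_{s-1}=-(f,A_{-s}^+g)_{s-1}.
\]
Put $\Gamma_{ij}(s)=(u^{2i},u^{2j})_s$. Then
$T(s)\Gamma(s)=-\Gamma(s-1)T(-s)^t$, which is the required identity because $N$
is odd. The values of the entries follow from
$\delta_s^{-1}u^{2i}=\frac12u^{2i-N}+\cdots$.
\end{proof}

\subsection{Proof of Theorem \ref{dual}}
Let $*:\Lambda^{k'}\C^n\to\Lambda^k\C^n$ be the Hodge star. Jacobi's identity
states that $*\,\Lambda^{k'}(C^{-1})=(\det C)^{-1}\Lambda^k(C^t)\,*$ for an
invertible matrix $C$. Fix a branch of $\kappa^s$. For a solution $\Psi'$ of
$S_{k'}$ on a general coset, put
\[
\Phi(s)=\Psi'(-s-1),\qquad
\Psi(s)=\kappa^{-s}\,\Lambda^k\Gamma(s)\,{*\Phi(s)} .
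\]
We have $\Phi(s-1)=\Lambda^{k'}M(-s)^{-1}\Phi(s)$. By Lemmas~\ref{det}
and~\ref{pair},
\[
\Psi(s-1)=\kappa^{-s}\Lambda^k\bigl(\Gamma(s-1)M(-s)^t\bigr)\,{*\Phi(s)}
=\Lambda^kM(s)\,\Psi(s).
\]
Since $\Gamma$ is invertible, every solution of $S_k$ arises in this way.

The first $k$ rows of $\Gamma$ vanish outside the last $k$ columns, and the
remaining minor is $\pm2^{-k}$. Therefore the first components are related by
\[
e\,\Psi(s)=\pm\,2^{-k}\kappa^{-s}\;e\,\Psi'(-s-1).
\]
Substituting this into the relation $R(e\Psi')=0$ at the point $m-1-s$ gives
$R^\vee(e\Psi)=0$. \qed

\section{Quasimaps}

\subsection{Wall-crossing and quantum Lefschetz theorems}
Let a connected reductive group $G$ with a character $\nu$ act on an affine
variety $W$. Assume that $W$ is a local complete intersection, that
$\C[W]^G=\C$, and that the $\nu$-semistable locus $W^{ss}$ is smooth and
nonempty with free $G$-action. Then $F=W^{ss}/G$ is smooth and projective.

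A \emph{quasimap} from $\PP^1$ is a map $f:\PP^1\to[W/G]$ that sends the generic
point to $F$. Its degree is measured by $\nu$. Quasimaps of degree $d$ form a
proper moduli space with virtual tangent complex
$R\Gamma(\PP^1,f^*T_{[W/G]})$, see \cite{CKM}. The group $\C^*$ acts by rotating
$\PP^1$, with equivariant parameter $z$. Let $F_d$ be the locus of fixed
quasimaps that send $\PP^1\setminus\{0\}$ to $F$, and let $\ev:F_d\to F$ be
evaluation at $\infty$. Set
\[
I_F=1+\sum_{d\ge1}q^d\,\ev_*\frac{[F_d]^{\vir}}{e_{\C^*}(N^{\vir})},\qquad
J_F=1+\sum_{d\ge1}q^d\,\ev_*\frac{[\overline M_{0,1}(F,d)]^{\vir}}{z(z-\psi)} .
\]
We need the following case of the genus zero wall-crossing formula, combined
with the string equation.

\begin{theorem}[\cite{Z}]\label{wall}
If $I_F=1+aq/z+O(z^{-2})$ with $a\in\Q$, then $I_F=e^{aq/z}J_F$.
\end{theorem}

We apply this to a reducible variety $W$, whose extra components are unstable.
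Irreducibility plays no part in the theory: affineness of $W$ gives properness
of the moduli spaces, and the local complete intersection property together
with smoothness of $W^{ss}$ gives their obstruction theories.

\begin{theorem}[\cite{CG}, \cite{C}]\label{lef}
Let $H$ be the class of an ample globally generated line bundle on $F$, with
$c_1(F)=rH$. Let $Y'\subset F$ be a smooth complete intersection of $r$ of its
sections, with $J$-function $J(t)$. Write $J_F|_{z=1}=\sum J_dq^d$ and
\[
\tilde I(q)=\sum_{d\ge0}q^{H+d}\,(H+1)_d^{\,r}\;J_d|_{Y'} .
\]
If the components of $\tilde I$ in $H^0(Y')$ and $H^2(Y')$ are $f$ and $gH$,
then $\tilde I=f\,J(g/f)$.
\end{theorem}

\subsection{The Fano manifold}
We return to the notation of the Introduction. Let $r$ be the dimension of the
variety of isotropic planes in $U$. Thus $r=1$ in the symmetric case and $r=3$
in the skew case.

\begin{lemma}\label{git}
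Let $L$ be general of codimension $c$, where $2N-r\le c\le2N$.
\begin{enumerate}
\item[(i)] The locus $W_L^{ss}$ equals $W_L\setminus\gamma^{-1}(0)$. It is
smooth and $G$ acts on it freely. The quotient $Y_L$ is projective of dimension
$4N-c-\dim G$, and $c_1(Y_L)=(2N-c)H$.
\item[(ii)] If $c=2N-r$, then $W_L$ is a reduced complete intersection in $U^N$.
\item[(iii)] In the symmetric case with $N=5$ and $c=10$, we have $Y_L=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel of $\nu$ is $SO(4)$ or $Sp(4)$. Its invariants on $U^N$ are
generated by the entries of $\gamma$ and, in the symmetric case, by the
$4\times4$ minors of $\varphi$. The squares of these minors are polynomials in
$\gamma$. So the unstable locus is $\gamma^{-1}(0)$. The scalar matrices lie in
$G$, so $\C[W_L]^G=\C$. By Bertini's theorem, $W_L^{ss}$ is smooth of
codimension $c$.

The matrices of rank at most $2$ form a cone of dimension $2N-r$, which meets
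$L$ only at $0$. Hence, for $\varphi\in W_L^{ss}$, the span of the vectors
$\varphi_i$ is either $U$ or, in the symmetric case, a nondegenerate hyperplane.
An element of $G$ fixing $\varphi$ has multiplier $1$, and therefore is the
identity. The formula for $c_1$ follows from $\det=\nu^2$ on $G$.

(ii) We have $\gamma(\varphi)=0$ if and only if all $\varphi_i$ lie in an
isotropic plane. So $\gamma^{-1}(0)$ has pure dimension $2N+r=4N-c$, and $W_L$
is a complete intersection. At a point of $\gamma^{-1}(0)$ where $\varphi$ has
rank $2$, the image of $d\gamma$ consists of the forms that vanish on
$\ker\varphi\subset\C^N$. This space has dimension $2N-r$, so a general $L$ is
complementary to it. Thus $W_L$ is generically reduced, and hence reduced.

(iii) Consider the map $Y_L\to\PP(L)$. By Witt's theorem, its fiber over a
matrix of rank $3$ is one point. Over a matrix of rank $4$ it consists of two
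points, distinguished by the ruling of the quadric that $\varphi$ carries to a
fixed family of isotropic planes in $U$. So $Y_L$ and $Y$ are normal finite
covers of the quintic that agree over the matrices of rank $4$. Therefore they
coincide.
\end{proof}

Let $L\subset L'$ be general of codimensions $2N$ and $2N-r$. Put $W=W_{L'}$ and
$F=Y_{L'}$. By Lemma~\ref{git}, the assumptions of Section~4.1 hold, and $Y_L$
is a smooth complete intersection of $r$ hyperplane sections of $F$. For the
double quintic symmetroid, $F$ is a Fano fourfold.

\subsection{Proof of Theorem \ref{mirror}}
The following computation uses the abelianization method of \cite{BCK} and
\cite{W}. We carry it out directly on $F$, without passing to the quotient by a
maximal torus.

\begin{lemma}\label{IF}
The coefficient of $q^d$ in $I_F$ is homogeneous of degree $-rd$ in
$z,H,y_1,y_2$. At $z=1$ it equals $(-1)^dX_d/(H+1)_d^{\,r}$.
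\end{lemma}

\begin{proof}
Quasimaps to $F$ have no automorphisms, so a fixed family has a unique
$\C^*$-equivariant structure. A quasimap in $F_d$ is constant on
$\PP^1\setminus\{0\}$. Hence $F_d$ is the space of maps
$[\mathbb A^1/\C^*]\to[W/G]$ of degree $d$ that send $1$ to $F$. By the standard
description of such maps \cite{HL},
\[
F_d=\coprod_\lambda F_\lambda,\qquad
F_\lambda=\bigl(W^{ss}\cap U_{\lambda\ge0}^N\bigr)/P_\lambda .
\]
Here $\lambda$ runs over the conjugacy classes of cocharacters of $G$ with
$\langle\nu,\lambda\rangle=d$. The space $U_{\lambda\ge0}$ is the sum of the
weight spaces of nonnegative weight, and $P_\lambda$ is the parabolic subgroup
with Lie algebra $\mathfrak g_{\lambda\ge0}$.

The weights of $\lambda$ on $U$ are $a_1$, $d-a_1$, $a_2$, $d-a_2$ with
$a_i\in\Z$. Suppose one of them is negative. Then $U_{\lambda\ge0}$ lies in
$\ell^\perp$ for an isotropic line $\ell$, so $\gamma$ has rank at most $2$ on
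$U_{\lambda\ge0}^N$. In this case $F_\lambda$ is empty. Thus we may assume that
$0\le a_i\le d$. Then $F_\lambda=W^{ss}/P_\lambda$, and $\ev$ is a
$G/P_\lambda$-bundle.

The tangent complex of $[W/G]$ is
$\mathfrak g\to U^N\to\C_\nu^{2N-r}$. Consider a weight of one of its terms,
with Chern root $\rho$ and $\lambda$-degree $k$. If $k\ge0$, it contributes to
$H^0(\PP^1)$ the Chern roots $\rho+jz$ with $0\le j\le k$. If $k<0$, it
contributes to $H^1(\PP^1)$ the roots $\rho+jz$ with $k<j<0$. The fixed part of
the virtual tangent complex is therefore
$\mathfrak g_{\lambda\ge0}\to U^N\to\C_\nu^{2N-r}$. This is the tangent bundle
of $F_\lambda$, so $[F_\lambda]^{\vir}=[F_\lambda]$.

At $z=1$ the moving part gives
\[
\frac1{e_{\C^*}(N^{\vir})}
=\frac{w_{d,a_1}(y_1)\,w_{d,a_2}(y_2)}{(H+1)_d^{\,r}}
\prod_{k_\alpha>0}(-1)^{k_\alpha-1}(\alpha+k_\alpha),
\]
where $\alpha$ runs over the roots of $G$ and
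$k_\alpha=\langle\alpha,\lambda\rangle$. To apply $\ev_*$, we divide by
$\prod_{k_\alpha>0}(-\alpha)$ and sum over the Weyl orbit of $\lambda$. The
resulting factor $(-1)^{k_\alpha}(\alpha+k_\alpha)/\alpha$ is unchanged by
$\alpha\mapsto-\alpha$ and equals $1$ if $k_\alpha=0$. So the product may be
taken over the positive roots. These are $y_1\pm y_2$ and, in the skew case,
also $2y_1$ and $2y_2$. In both cases the product equals
\[
(-1)^d\,\Delta(y_1+a_1-\tfrac d2,\;y_2+a_2-\tfrac d2)\big/\Delta(y_1,y_2).
\]
Summing over all $a_1,a_2$ gives the formula. The degree is
$(2N-r)d-2Nd=-rd$.
\end{proof}

By homogeneity, $I_F=1+aq/z+O(z^{-2})$ with $a\in\Q$, and $a=0$ if $r=3$.
Theorem~\ref{wall} gives $I_F=e^{aq/z}J_F$. By Lemma~\ref{IF}, on $Y_L$ we have
\[
I(q)=\sum_{d,j\ge0}q^{H+d+j}\,(H+1)_{d+j}^{\,r}\,\frac{a^j}{j!}\,J_d .
\]
If $r=3$, then $I=\tilde I$. If $r=1$, the binomial series in $j$ gives
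\[
I(q)=\frac1{1-aq}\;\tilde I\Bigl(\frac q{1-aq}\Bigr).
\]
The identity $\tilde I=f\,J(g/f)$ is preserved by a change of the variable $q$
and by multiplication of $\tilde I$ by a scalar series. Hence
Theorem~\ref{lef} implies Theorem~\ref{mirror}. \qed

\section{Remarks on invariants of low degree}

The recurrence $\cR^\vee$ gives
\begin{align*}
q^{-H}\varpi=1&+(16+70H+55H^2-110H^3)\,q\\
&+\bigl(1816+9065H+\tfrac{44095}4H^2-\tfrac{37815}4H^3\bigr)q^2+\cdots .
\end{align*}
Thus $e^t=q+70q^2+\cdots$, and Theorem~\ref{main} yields
\[
K_1=550,\qquad K_2=19150+\frac{550}8 .
\]
The numbers $550$ and $19150$ are the first two genus zero BPS numbers predicted
in \cite{HT1}.

In the skew case with $N=7$, the manifold $Y_L$ is the Pfaffian threefold of
\cite{Ro} and \cite{T}. Formula \eqref{X} gives $I_0=1+17q+\cdots$, in agreement
with its known period.

Hosono and Takagi also predicted invariants of $Y$ in positive genus, using the
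holomorphic anomaly equation. Those predictions are not proved here.

\begin{thebibliography}{CKM}
\small

\bibitem[BCK]{BCK}
Bertram, A., Ciocan-Fontanine, I., Kim, B.: Two proofs of a conjecture of Hori
and Vafa, Duke Math. J. {\bf 126} (2005), 101--136.

\bibitem[C]{C}
Coates, T.: The quantum Lefschetz principle for vector bundles as a map between
Givental cones, Preprint (2014), {\tt arXiv:1405.2893}.

\bibitem[CG]{CG}
Coates, T., Givental, A.: Quantum Riemann--Roch, Lefschetz and Serre, Ann. of
Math. {\bf 165} (2007), 15--53.

\bibitem[CKM]{CKM}
Ciocan-Fontanine, I., Kim, B., Maulik, D.: Stable quasimaps to GIT quotients,
J. Geom. Phys. {\bf 75} (2014), 17--47.

\bibitem[H]{H}
Hori, K.: Duality in two-dimensional $(2,2)$ supersymmetric non-Abelian gauge
theories, J. High Energy Phys. (2013), no. 10, 121.

\bibitem[HL]{HL}
Halpern-Leistner, D.: On the structure of instability in moduli theory, Preprint
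(2014), {\tt arXiv:1411.0627}.

\bibitem[HT1]{HT1}
Hosono, S., Takagi, H.: Mirror symmetry and projective geometry of Reye
congruences I, J. Algebraic Geom. {\bf 23} (2014), 279--312.

\bibitem[HT2]{HT2}
Hosono, S., Takagi, H.: Double quintic symmetroids, Reye congruences, and their
derived equivalence, J. Differential Geom. {\bf 104} (2016), 443--497.

\bibitem[P]{P}
Perlstadt, M.: Some recurrences for sums of powers of binomial coefficients,
J. Number Theory {\bf 27} (1987), 304--309.

\bibitem[Ra]{Ra}
Rains, E.: Transformations of elliptic hypergeometric integrals, Ann. of Math.
{\bf 171} (2010), 169--243.

\bibitem[Ro]{Ro}
R{\o}dland, E.: The Pfaffian Calabi--Yau, its mirror, and their link to the
Grassmannian $G(2,7)$, Compositio Math. {\bf 122} (2000), 135--149.

\bibitem[T]{T}
Tj{\o}tta, E.: Quantum cohomology of a Pfaffian Calabi--Yau variety: verifying
mirror symmetry predictions, Compositio Math. {\bf 126} (2001), 79--89.

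\bibitem[W]{W}
Webb, R.: The abelian--nonabelian correspondence for $I$-functions, Int. Math.
Res. Not. (2023), no. 3, 2592--2648.

\bibitem[Z]{Z}
Zhou, Y.: Quasimap wall-crossing for GIT quotients, Invent. Math. {\bf 227}
(2022), 581--660.

\end{thebibliography}
\end{document}
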